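# Treatment Allocation for Long-Run Policy Evaluation without Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

Guarantees for A/B tests with carryover usually require the experiment to outlast the time the system needs to forget its past. We show that this is unnecessary when the state is observed and the treatments can steer it. Consider a Markov decision process with $S$ states, diameter $D$, and nonzero transition probabilities at least $p$. From one trajectory of $n$ steps, the minimax mean squared error for the long-run treatment effect is of order $DS^2/(pn)$, however slowly the two policies mix. A second design attains the smallest asymptotic variance of each individual process, up to a remainder of order $n^{-4/3}\log^2 n$ with a polynomial coefficient. The exponent $4/3$ is optimal. In contrast, switchback and day-level designs can require exponentially many steps.

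## 1 Introduction

**Motivation.** A platform that tests a new policy on one running system wants to know the difference between two long-run average rewards. Each treatment changes the state that later treatments inherit. The usual remedy is to hold a treatment until this carryover has faded. For Markov decision processes (MDPs), Li et al. (2023) find the best design that holds one treatment for a whole day, under a mixing condition.

Mixing can be very slow. In a congested system with two stable regimes, it can take time exponential in the number of states. This raises two questions. How long must the experiment really run? And can the best possible variance be reached in polynomial time?

**Contributions.** First, we determine the minimax error over all adaptive designs and estimators (Theorem 1). It is of order $DS^2\kappa/n$. The diameter $D$ measures how fast the experimenter can move the system. The condition number $\kappa$ is at most a constant times the *smaller* of the mixing time and $1/p$. We also characterize the required duration for each individual process, up to polynomial factors, with no assumption on $\kappa$ (Theorem 2).

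Second, we give a two-stage design whose error, for every $n$, is at most
$$
\frac{\mathrm{EB}^*}{n}+\frac{\mathrm{poly}(S,D,\kappa,\log n)}{n^{4/3}} .
$$
Here $\mathrm{EB}^*$ is the efficiency bound minimized over all allocations (Theorem 3). Neither the leading constant nor the exponent can be improved by any design or estimator (Theorem 4).

Third, we exhibit processes on which our designs need about $S^3$ steps, while every design that fixes treatments two or more steps at a time needs $2^{\Omega(S)}$ (Theorem 5).

The results concern finite, time-invariant, fully observed MDPs. The designs use an upper bound on $D$, but not $\kappa$, $p$ or any mixing time. We have not optimized the polynomial in Theorem 3.

### 1.1 Related work

**Experimental designs.** The closest work is Glynn, Johari and Rasouli (2020). The convex program defining $\mathrm{EB}^*$ is theirs, as is the idea of using one treatment to steer the system for the other. They show that the gain from steering can be unbounded. They prove asymptotic optimality for the maximum likelihood estimator among designs with convergent sampling frequencies, and leave finite-horizon design open.

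Mukherjee, Hanna and Nowak (2022) give finite-sample regret bounds for tree MDPs with known transitions. Carpentier and Munos (2012) found the exponent $4/3$ for the pseudo-regret of stratified sampling. Tarbouriech et al. (2021) collect prescribed samples in an unknown MDP at a cost of about $D$ steps each, and our navigator is a variant of theirs. Reaching $\mathrm{EB}^*$ requires avoiding that cost for almost all samples.

**Off-policy evaluation.** Efficiency bounds and doubly robust estimators for MDPs are due to Kallus and Uehara (2022) and Liao et al. (2022). Our second estimator is of this type.

Stationary distributions are stable under small relative changes of the transition probabilities (O'Cinneide, 1993; Solan and Vieille, 2003; Thiede et al., 2015). Cheng and Weare (2024) use this phenomenon to obtain polynomial *asymptotic* variances for rare-event prediction in exponentially slow chains. Their transitions start from independent, well-spread states. We add finite-sample bounds from a single controlled trajectory, matching lower bounds, and exact efficiency.

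**A/B testing.** Switchback theory assumes bounded carryover (Bojinov et al., 2023) or geometric mixing (Hu and Wager, 2022), and allows environments more general than ours. Wu et al. (2026) show that optimal allocations can depend on the whole history. Theorem 5 shows that failing to react to the current state can have an exponential cost.

## 2 Models and Problem Formulation

**Data.** We observe one trajectory of $n\ge2$ steps, without resets. At time $t$ the experimenter sees a state $O_t$ from a set of size $S$ and chooses $A_t\in\{0,1\}$. A reward $R_t\in[0,1]$ and the state $O_{t+1}$ follow. A *design* is any randomized rule for choosing $A_t$ from the history, including $O_t$.

**Model.** For a pair $x=(s,a)$, the outcome $(R_t,O_{t+1})$ has an unknown law $M_x$, with next-state law $P_x$ and mean reward $r_x$. Write $P^a$ and $r^a$ for the transition matrix and reward vector under action $a$. Each $P^a$ is assumed to have a unique stationary distribution $d^a$. The *diameter* is at most the integer $D\ge1$ if each state can be reached from each other state, under some policy, in expected time at most $D$ (Jaksch et al., 2010).

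Let $H(P,Q)=\|\sqrt P-\sqrt Q\|_2$, and let TV denote total variation distance.

**Definition.** Let $\kappa\ge1$. A transition matrix $P$ is *$\kappa$-conditioned* if the following holds. Consider the transition matrices $Q$ that vanish wherever $P$ does and satisfy $\max_sH^2(Q_s,P_s)\le1/\kappa$. Each has a unique stationary distribution $d_Q$, and any two of them satisfy
$$
\mathrm{TV}(d_Q,d_{Q'})\le\kappa\sum_s\mathrm{TV}(Q_s,Q'_s).
$$

**Proposition 1.** *Let $P$ have a unique stationary distribution $d$.*

*(i) If its nonzero entries are at least $p$, it is $(8/p)$-conditioned.*

*(ii) If $\max_s\mathrm{TV}(P^t(s,\cdot),d)\le1/4$ for some $t\ge1$, it is $64t$-conditioned.*

Let $\mathcal M(S,D,\kappa)$ be the class of models with at most $S$ states, diameter at most $D$, and $\kappa$-conditioned $P^0$ and $P^1$. It contains fast-mixing models with arbitrarily small transition probabilities. It also contains models that mix exponentially slowly.

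**Objective.** Put $\rho^a=d^a\cdot r^a$. We estimate $\mathrm{ATE}=\rho^1-\rho^0$ and measure accuracy by the mean squared error (MSE). Throughout, $\iota=\log(2nS)$, and $C,c,c_1,c_2$ are positive universal constants.

## 3 Design, Implementation and Evaluation at the Minimax Rate

**Design.** We assign each pair $x$ a quota $K_x$ of outcomes to record, and fill the quotas by the following rule.

> **Fill$(K)$.** If the current state has an action with unfilled quota, play it and record the outcome. Otherwise, call the navigator to reach any state with unfilled quota. Repeat until all quotas are filled.

Navigation steps do not count toward the quotas. The recorded outcomes can therefore be treated as independent samples of prescribed sizes.

**Implementation.** The navigator keeps the number $L_x$ of its own steps at each pair, and their empirical next-state law $\bar P_x$. Put
$$
\beta=8S\iota,\qquad \mathcal C_x=\{Q:L_xH^2(\bar P_x,Q)\le\beta\}.
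$$
It reaches a target by repeated *attempts*. For each attempt, it computes by backward induction a deterministic policy and time-dependent laws $Q_{t,x}\in\mathcal C_x$ that jointly maximize the probability of reaching the target within $2D$ steps. It follows this policy until it arrives or $2D$ steps have passed.

> **Algorithm 1.**
> 1. Run Fill with all quotas equal to $N=\lfloor n/(c_1DS)\rfloor$.
> 2. From the recorded outcomes, compute the empirical $\widehat P^a$ and $\widehat r^a$. Let $\widehat\rho^a$ be their stationary mean reward, or $0$ if the stationary distribution is not unique.
> 3. Output $\widehat\rho^1-\widehat\rho^0$.

Both of our algorithms output $0$ if they cannot be completed within $n$ steps.

**Evaluation.**

**Theorem 1.** *(i) If $n\ge CDS^2\kappa\iota^2$, Algorithm 1 has $\mathrm{MSE}\le CDS^2\kappa/n$ on $\mathcal M(S,D,\kappa)$.*

*(ii) Let $S\ge8$, $\kappa\ge64$ and $3S\le D\le(\kappa/8)^{\lfloor S/4\rfloor}$. For every $n$, every design and estimator have*
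$$
\mathrm{MSE}\ge c\min\{1,\ DS^2\kappa/n\}
$$
*at some model in $\mathcal M(S,D,\kappa)$ whose nonzero transition probabilities are at least $8/\kappa$.*

In this range of parameters, accuracy $\varepsilon$ therefore takes order $DS^2/(p\varepsilon^2)$ steps, up to logarithms.

Some stability assumption is unavoidable, because a transition that is too rare to observe may change the ATE. The next result shows that this is the only obstacle, up to polynomial factors.

Let $E$ be a known set of transitions $(s,a,s')$ that includes all those of positive probability. It may consist of all transitions. Let $\omega_M(\varepsilon)$ be the infimum of $\max_x\mathrm{TV}(M_x,M'_x)$ over models $M'$ with transitions in $E$ and $|\mathrm{ATE}(M')-\mathrm{ATE}(M)|>\varepsilon$. Set $\omega_M(\varepsilon)=1$ if there are none.

**Theorem 2.** *Let $M$ have diameter at most $D$, and let $0<\varepsilon<1$.*

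*(i) If $n<0.8/\omega_M(2\varepsilon)$, there is an $M'$ with transitions in $E$ such that no procedure is $\varepsilon$-accurate with probability at least $0.9$ at both $M$ and $M'$.*

*(ii) Modify Algorithm 1 by adding one to the count of each transition in $E$. It is then $\varepsilon$-accurate at $M$ with probability at least $1-Cn^{-5}$, provided $n\ge CDS^4\iota^2/\{\varepsilon^2\omega_M(\varepsilon/2)\}$.*

## 4 Design, Implementation and Evaluation at the Efficiency Bound

**Design.** Let $h^a$ solve $h^a+\rho^a=r^a+P^ah^a$. For $x=(s,a)$, define
$$
\psi_x(y,s')=d^a(s)\{y+h^a(s')-h^a(s)-\rho^a\},\qquad w_x^2=\int\psi_x^2\,dM_x. \tag{1}
$$
Call a nonnegative vector $\mu$ on pairs *balanced* for $P$ if $\sum_x\mu_xP_x(s)=\sum_a\mu_{s,a}$ for all $s$. Let $\mathcal K(P)$ be the set of balanced probability vectors. With $0/0=0$, put
$$
\mathrm{EB}(P,w)=\min_{\mu\in\mathcal K(P)}\sum_x\frac{w_x^2}{\mu_x},\qquad \mathrm{EB}^*(M)=\mathrm{EB}(P,w). \tag{2}
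$$
Holding each treatment until the system mixes restricts $\mu$ to mixtures of the two stationary laws. Program (2) has no such restriction.

**Implementation.** Running the stationary policy that solves an estimate of (2) would bring back the mixing problem, since that policy may itself mix slowly. We convert the solution into quotas instead. Nearly balanced quotas form a nearly Eulerian multigraph, so Fill rarely needs the navigator.

> **Algorithm 2.** Set $N=\lceil n^{2/3}\rceil$ and $\lambda=c_2DS^2\sqrt\iota\,n^{-1/3}$.
> 1. Run Fill with all quotas equal to $N$. Compute $\widehat P$, $\widehat\rho^a$, $\widehat\psi_x$ and $\widehat w_x$ from the empirical model of this pilot.
> 2. Find $\widehat\mu$ attaining $\mathrm{EB}(\widehat P,\widehat w)$, and set $K_x=\lceil(1-\lambda)n\widehat\mu_x\rceil+N$.
> 3. Run Fill$(K)$ to record new outcomes $Z_{x,1},\dots,Z_{x,K_x}$.
> 4. Output the following estimate, clipped to $[-1,1]$:
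> $$\widehat{\mathrm{ATE}}=\sum_{a=0}^1(-1)^{a+1}\Big\{\widehat\rho^a+\sum_s\frac1{K_{s,a}}\sum_{i\le K_{s,a}}\widehat\psi_{s,a}(Z_{s,a,i})\Big\}.$$
>
> Output $0$ if $\lambda>1/2$ or a step is undefined.

**Evaluation.**

**Theorem 3.** *For every $n\ge2$ and $M\in\mathcal M(S,D,\kappa)$, Algorithm 2 satisfies*
$$
\mathrm{MSE}\le\frac{\mathrm{EB}^*(M)}n+\frac{CD^4S^8\kappa^2\iota^2}{n^{4/3}}.
$$
*Moreover, $\mathrm{EB}^*(M)\le32DS^2\kappa$.*

By Proposition 1(i), every model of finite diameter is covered for some $\kappa$. Neither term of the bound can be substantially improved.

**Theorem 4.** *(i) Fix $M$ of finite diameter and $\delta\in(0,1)$. Let $\mathcal N$ be the set of models with $dM'_x/dM_x\in[1-\delta,1+\delta]$ for all $x$. Every sequence of designs and estimators satisfies*
$$
\liminf_{n\to\infty}\ n\sup_{M'\in\mathcal N}\mathrm{MSE}(M')\ge\mathrm{EB}^*(M).
$$
*(ii) For all large $n$, every design and estimator satisfy*
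$$
\sup_{M\in\mathcal M(1,1,1)}\{\mathrm{MSE}(M)-\mathrm{EB}^*(M)/n\}\ge n^{-4/3}/100.
$$

## 5 Example

A *block design* inspects the whole history at each decision time and then fixes the next two or more actions. Its next decision comes after that block. This class includes independent randomization, switchbacks with arbitrary prespecified randomization, and the adaptive day-level designs of Li et al. (2023) run on an uninterrupted system.

**Example 5.1 (Two regimes).** Let $S=4k$ with $k$ even. A state consists of a side $+$ or $-$, a level in $\{1,\dots,k\}$, and a bit.

- If the action equals the bit, the system moves up one level. From level $k$, it moves to level 1 of the other side.
- Otherwise it returns to level 1 of the same side.
- The next bit is always a fresh fair coin.

The reward is $\theta\in\{0,1\}$ when action 1 is played on side $+$, and zero otherwise. The system starts at level 1 of side $-$.

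**Theorem 5.** *Both models of Example 5.1 lie in $\mathcal M(S,S,16)$, so Algorithm 1 has $\mathrm{MSE}\le CS^3/n$ once $n\ge CS^3\iota^2$. If $n\le2^{S/8-1}$, every block design with any estimator has $\mathrm{MSE}\ge1/32$ at one of the two models.*

## Supplementary Material: Proofs

### S1 Preliminaries

We generate the experiment from independent stacks of i.i.d. outcomes. Each pair has one stack for navigation and one for each run of Fill. This does not change the law of the data. It also defines the recorded samples when a run is not completed.

"With high probability" means with probability at least $1-C(nS)^{-5}$. We use four standard facts.

**(F1)** $\mathrm{TV}\le H$, $H^2\le2\,\mathrm{TV}$ and $H^2\le\mathrm{KL}$. The empirical law of $N$ draws on $S$ points satisfies $\mathbb P(N\,\mathrm{KL}(\widehat P\|P)>\beta)\le(N+1)^Se^{-\beta}$ (Cover and Thomas, 2006, Theorem 11.2.1). Hence, with high probability, $NH^2(\widehat P_x,P_x)\le\beta$ for every stack and every $N\le n$.

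**(F2)** Consider two laws of a finite, possibly stopped, sequence. Suppose their one-step squared Hellinger distances sum to at most $\gamma$ along every path. By backward induction their Hellinger affinity is at least $1-\gamma/2$. Their total variation distance is therefore at most $\sqrt\gamma$.

**(F3)** If two equally likely hypotheses have parameter values $g$ apart, the Bayes risk under squared loss is at least $g^2(1-\mathrm{TV})/4$.

**(F4)** If $h+\rho=r+Qh$ and $d'$ is stationary for $Q'$, then $d'\cdot r-\rho=\sum_sd'(s)(Q'_s-Q_s)\cdot h$.

**A ratio representation.** Fix an action. Let $z=(y_s,\phi(s))_s$ list one outcome per state. Let $T_s(z)=1$ if iterating $\phi$ from every state leads to $s$, and $T_s(z)=0$ otherwise. Note that $T_s$ does not depend on the outcome at $s$. Put
$$
\mathsf b(z)=\sum_sT_s(z),\qquad \mathsf a(z)=\sum_sy_sT_s(z).
$$
For a nonnegative matrix $q$ and $r\in[0,1]^S$, define
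$$
B(q)=\sum_\phi\sum_sT_s\prod_uq_{u,\phi(u)},\qquad A(q;r)=\sum_\phi\sum_sr_sT_s\prod_uq_{u,\phi(u)}.
$$
Set $f=A/B$, with $f=0$ when $B=0$. When $q$ is stochastic, $A$ and $B$ are the expectations of $\mathsf a$ and $\mathsf b$ under independent outcomes at the $S$ states.

The Markov chain tree theorem (see Anantharam and Tsoucas, 1989) says that a stochastic $Q$ has a unique stationary distribution exactly when $B(Q)>0$. In that case $d_Q(s)\propto\mathbb E\,T_s$. Hence $f(Q;r)=d_Q\cdot r$.

Both $A$ and $B$ are linear in each row of $q$, and $0\le A\le B$ coefficientwise. Thus $f$ is unchanged when a row is rescaled. Write $\partial_e$ for the derivative in the entry $q_e$. Since $\partial_ef=(\partial_eA-f\partial_eB)/B$, for every row $s$ we have
$$
\sum_{e\in\text{row }s}q_e\,\partial_ef=0,\qquad \sum_{e\in\text{row }s}q_e|\partial_ef|\le\sum_{e\in\text{row }s}\frac{q_e\partial_eB}B=1. \tag{3}
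$$

At a stochastic $Q$, the first identity shows that $\partial_{(s,s')}f$ is the derivative in the direction $\delta_{s'}-Q_s$. This has two consequences. First, by (F4),
$$
\psi_{s,a}(y,s')=d^a(s)(y-r_{s,a})+\partial_{(s,s')}f(P^a;r^a). \tag{4}
$$
Second, let $P$ be $\kappa$-conditioned, and let $Q$ be a stochastic matrix supported within the support of $P$, with $\max_sH^2(Q_s,P_s)<1/\kappa$. Then
$$
|\partial_ef(Q;r)|\le\kappa\quad\text{for all }e\text{ in the support of }P. \tag{5}
$$

**Proof of Proposition 1.** (i) With $\kappa=8/p$, every $Q$ in the definition has entries at least $p/4$ on the support of $P$. So it has a unique stationary distribution, and $|\partial_ef|\le4/p$ there by (3). Integrate along the segment from $Q$ to $Q'$, and maximize over $r$.

(ii) By (F2), each row of $Q^t$ is within $1/8$ in TV of the corresponding row of $P^t$. Any two rows of $Q^t$ are thus within $3/4$ of each other. Hence $d_Q$ is unique, and $h=\sum_{j\ge0}(Q^jr-d_Q\cdot r)$ has oscillation at most $4t$. Apply (F4). ∎

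### S2 Navigation and quotas

**Lemma 1.** *With high probability, simultaneously for all $k$, the first $k$ calls to the navigator occupy at most $CD(k+S^2\iota^2)$ of the first $n$ steps.*

*Proof.* By (F1), with high probability $P_x\in\mathcal C_x$ throughout. Consider an attempt that starts with $P_x\in\mathcal C_x$ for all $x$. Put $\gamma_x=\min\{2,4\beta/L_x\}$, using the counts at its start. Then $H^2(P_x,Q_{t,x})\le\gamma_x$. Call the attempt *informative* if the sum of $\gamma_x$ over its steps exceeds $1/16$.

By Markov's inequality and optimism, the attempt succeeds under $Q$ with probability at least $1/2$. Stop it just before the transition that takes the sum above $1/16$. By (F2), the stopped laws under $P$ and $Q$ are within $1/4$ in TV. So under $P$, the attempt is successful or informative with conditional probability at least $1/4$.

Next, $\gamma_x\le8\beta/(1+L_x)$. An informative attempt that visits each $x$ exactly $m_x$ times therefore increases $\sum_x\log(1+L_x)$ by at least
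$$
\log\Big(1+\sum_x\frac{m_x}{1+L_x}\Big)\ge\frac1{256\beta}.
$$
The sum never exceeds $2S\iota$. So at most $CS^2\iota^2$ informative attempts are completed.

Let $Y_j=1$ if attempt $j$ is successful, is informative, starts with some $P_x\notin\mathcal C_x$, or is never started. Then $\mathbb P(Y_j=1\mid\text{past})\ge1/4$. The Azuma–Hoeffding inequality gives $\mathbb P(\sum_{j\le J}Y_j\le J/8)\le e^{-J/32}$.

Take a union bound over $J\ge256\iota$. With high probability, the first $k$ calls then contain at most $C(k+S^2\iota^2)$ attempts. Each lasts at most $2D$ steps. ∎

**Lemma 2.** *View the outcomes recorded by Fill$(K)$ as the edges of a directed multigraph on the states. Put $\Phi=\sum_s(\mathrm{indeg}(s)-\mathrm{outdeg}(s))_+$. Then Fill makes at most $S(\Phi+1)$ calls to the navigator.*

*Proof.* A *trail* is a maximal run of recorded steps. Each call is followed by a trail, so it suffices to count trails. Delete the edges as they are used.

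Deleting a closed trail changes no degree difference. Now consider a trail from $u$ to $v\ne u$. It leaves $v$ without outgoing edges, so $v$ previously had in-degree greater than out-degree. Deleting the trail lowers the term of $\Phi$ at $v$ by one and raises the term at $u$ by at most one. Thus, between trails, the value of $\Phi$ for the remaining graph never exceeds its initial value.

Let $X$ be the set of states with no remaining outgoing edges. At most $\Phi$ remaining edges enter $X$. A trail either enlarges $X$ or uses up one of those edges. So at most $\Phi+1$ trails start with any given $X$. Finally, $X$ takes at most $S$ values at the starts of trails. ∎

For a nonnegative vector $\nu$ on pairs, define its *imbalance* by $b(s)=\sum_x\nu_xP_x(s)-\sum_a\nu_{s,a}$.

**Lemma 3.** *Let $P$ have diameter at most $D$.*

*(a) Every $\nu\ge0$ is dominated by a balanced vector of mass at most $\|\nu\|_1+D\|b\|_1/2$.*

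*(b) For $w,w'\ge0$, we have $\mathrm{EB}(P,w)\le(D+1)\|w\|_1^2$ and*
$$
\sqrt{\mathrm{EB}(P,w+w')}\le\sqrt{\mathrm{EB}(P,w)}+\sqrt{\mathrm{EB}(P,w')}.
$$

*(c) If $\max_x\mathrm{TV}(Q_x,P_x)\le\eta\le1/(2D)$, then $\mathrm{EB}(Q,w)\le(1+2D\eta)\,\mathrm{EB}(P,w)$.*

*Proof.* (a) The expected visit counts of a fastest policy from $s$ to $s'$ have mass at most $D$ and imbalance $\delta_{s'}-\delta_s$. Add such vectors to transport $b_+$ to $b_-$.

(b) Applying (a) to a unit mass at $x$ gives $\mu^x\in\mathcal K(P)$ with $\mu^x_x\ge1/(D+1)$. Mixing these with weights proportional to $w_x$ gives the first claim. For the second, mix the two optimal allocations with weights $\alpha$ and $1-\alpha$, use
$$
\frac{(u+v)^2}{g+g'}\le\frac{u^2}g+\frac{v^2}{g'}, \tag{6}
$$
and optimize over $\alpha$.

(c) The optimal hitting-time function for a target under $P$ takes values in $[0,D]$. Under $Q$ and the same policy, it has drift at most $-1+D\eta\le-1/2$. So $Q$ has diameter at most $2D$. Any $\mu\in\mathcal K(P)$ has imbalance of $\ell_1$ norm at most $2\eta$ under $Q$. Apply (a) and normalize. ∎

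### S3 Proof of Theorem 1

**Upper bound.** Fill makes at most $2SN$ calls. For $c_1$ large, Lemma 1 shows that it finishes with high probability. It remains to bound the variance and bias of $\widehat\rho=f(\widehat P;\widehat r)$ for one action.

Let $G$ be the event that $\max_sH(\widehat P_s,P_s)\le\kappa^{-1/2}/2$. The hypothesis on $n$ gives $N\ge4\kappa\beta$, so $G$ has high probability.

Deleting or replacing one sample in a row changes that row, and its mean reward, by at most $1/N$ in TV and absolute value respectively. On $G$, the resulting matrix still satisfies the condition in the definition of $\kappa$, even if every row is changed in this way. Hence, on $G$,
$$
\text{changing one sample in each of }j\text{ rows moves }\widehat\rho\text{ by at most }2j\kappa/N. \tag{7}
$$

*Variance.* Fix a row, and let $\widehat\rho_{-i}$ omit its $i$th sample. By linearity in that row, $\widehat\rho=\sum_ia_i/\sum_ib_i$ with $0\le a_i\le b_i$. The estimate $\widehat\rho_{-i}$ is the same ratio without term $i$. If $\sum_ib_i>0$, then
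$$
|\widehat\rho-\widehat\rho_{-i}|=\frac{|a_i-b_i\widehat\rho_{-i}|}{\sum_jb_j}\le\frac{b_i}{\sum_jb_j}.
$$
Otherwise all the differences vanish. In either case $\sum_i|\widehat\rho-\widehat\rho_{-i}|\le1$.

By (7), the sum of the squared differences is at most $2\kappa/N$ on $G$. It is always at most $1$. The Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1) bounds the variance by the expected sum of all squared leave-one-out differences. Therefore
$$
\mathrm{Var}(\widehat\rho)\le2S\kappa/N+S\,\mathbb P(G^c).
$$

*Bias.* We use a multilinear form of Midzuno's (1952) device for ratio estimators. Let $Z^{(1)}$ list the first sample of each row. Replace it by an independent vector whose law has density $\mathsf b/B(P)$ with respect to that of $Z^{(1)}$. Call the resulting estimate $\widetilde\rho$.

The estimate $\widehat\rho$ is symmetric in the samples of each row, and $B(\widehat P)$ is the average of $\mathsf b$ over all choices of one sample per row. Thus
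$$
\mathbb E\widetilde\rho=\frac{\mathbb E[\mathsf b(Z^{(1)})\widehat\rho]}{B(P)}=\frac{\mathbb E[B(\widehat P)\widehat\rho]}{B(P)}=\frac{\mathbb EA(\widehat P;\widehat r)}{B(P)}=\rho .
$$
By (7), $|\mathbb E\widehat\rho-\rho|\le2S\kappa/N+\mathbb P(G^c)$. Since $S\kappa/N\le1$, the MSE is at most $CS\kappa/N\le CDS^2\kappa/n$.

**Lower bound.** Put $p=8/\kappa\le1/8$, $k=\lfloor S/4\rfloor$ and $\Delta=D/4$.

*Construction.* A *delay line* has $\ell$ states. Under either action it advances with probability $\alpha$, and otherwise returns to its first state. Its mean traversal time is $\sum_{i=1}^\ell\alpha^{-i}$.

Let $\ell$ be the least integer with $p^{-\ell}\ge\Delta$. Then $\ell\le k$ and $\sum_{i\le\ell}2^i\le\Delta$. So some $\alpha\in[p,1/2]$ makes the mean traversal time exactly $\Delta$.

The model has two sides, $+$ and $-$. Each consists of a delay line followed by a ladder of $k$ rungs. Advancing from the last rung leads to the first state of the other side.

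- On a rung, action 0 always advances.
- On a rung, action 1 advances with probability $q_\pm$. Otherwise it returns to the first state of the same side.
- The reward is one when action 1 is played on side $+$, and zero otherwise.

Fix $q_-=2p$. We compare $q_+=2p$ with $q_+=2pe^{-\tau}$, where
$$
\tau=\min\Big\{\frac1k,\ \frac1{12}\sqrt{\frac D{pn}}\Big\}.
$$
Both chains are irreducible in both models, and all nonzero probabilities are at least $p$. Playing action 0 shows that the diameter is at most $3(\Delta+k)\le D$. By Proposition 1, both models lie in $\mathcal M(S,D,\kappa)$.

*Separation.* Under action 1, Wald's identity gives the mean stay on a side as
$$
m(q)=\Delta q^{-k}+\sum_{i=1}^kq^{-i}.
$$
Hence $\mathrm{ATE}=m(q_+)/\{m(q_+)+m(q_-)\}$. The first term is at least half of $m(q)$, so $m(2pe^{-\tau})\ge(1+k\tau/2)\,m(2p)$. The two ATEs therefore differ by at least $k\tau/10$.

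*Information.* Let $U$ count the plays of action 1 on the rungs of side $+$. Let $\varphi\in[0,\Delta]$ be the expected time to leave the current delay line, with $\varphi=0$ on rungs.

Under any design, the drift of $\varphi$ is at least $-1$ at every step. It is at least $3\Delta/4$ at the steps counted by $U$. Hence $\Delta\ge-n+\tfrac34\Delta\,\mathbb EU$, which gives $\mathbb EU\le\frac43(1+4n/D)$.

Each counted step contributes at most $6p\tau^2$ to the KL divergence, by the $\chi^2$ bound. Other steps contribute nothing. The total is at most $8p\tau^2(1+4n/D)\le1/2$. By Pinsker's inequality and (F3), the larger MSE is at least $(k\tau)^2/800\ge c\min\{1,DS^2\kappa/n\}$. ∎

### S4 Proof of Theorem 2

(i) Choose $M'$ with $\max_x\mathrm{TV}(M_x,M'_x)<0.8/n$ whose ATE differs by more than $2\varepsilon$. Coupling the experiments step by step shows that their data laws are at TV distance less than $0.8$. The two accuracy events are disjoint, so they cannot both have probability at least $0.9$.

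(ii) The run finishes with high probability by Lemma 1. Put $\zeta=\omega_M(\varepsilon/2)/(4S)$. For $e\in E$, let $q_e$ be its count plus one, divided by $N$.

By the Bernstein and Hoeffding inequalities, with high probability,
$$
|q_e-P_e|\le\gamma\max\{P_e,\zeta\},\qquad\|\widehat r-r\|_\infty\le\gamma,\qquad\text{where }\gamma=C\sqrt{\iota/(N\zeta)}.
$$
The hypothesis on $n$ makes $\gamma\le c\varepsilon/S$, with $c$ as small as we wish.

Define $q'_e=P_e$ if $P_e\ge\zeta$, and $q'_e=q_e$ otherwise. Then $q'$ is positive on $E$, so $B(q')>0$ for both actions. After normalization, each row of $q'$ is within $2S\zeta$ in TV of the corresponding row of $P$.

Build $M'$ with these normalized rows by keeping the reward and altering the next state with probability at most $2S\zeta$. Since $2S\zeta<\omega_M(\varepsilon/2)$, its ATE is within $\varepsilon/2$ of the truth.

Finally, $q_e/q'_e\in[1-\gamma,1+\gamma]$ on $E$, and each monomial of $A$ and $B$ has degree $S$. So $|f(q;\widehat r)-f(q';r)|\le CS\gamma\le\varepsilon/4$ for each action. ∎

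### S5 Proof of Theorem 3

The key step is that a Lipschitz bound on $f$ forces a second-derivative bound in square-root coordinates. This holds however small the transition probabilities are.

**Lemma 4.** *Let $P$ be $\kappa$-conditioned and let $r\in[0,1]^S$. Let $Q$ be stochastic and supported within the support of $P$, with $\max_sH(Q_s,P_s)\le\eta\le\kappa^{-1/2}/8$. Then*
$$
\Big|f(P)-f(Q)-\sum_e(P_e-Q_e)\partial_ef(Q)\Big|\le C\kappa S^3\eta^2. \tag{8}
$$
*Also, for each row $s$ and each $W\in\{P,Q\}$,*
$$
\Big[\sum_{e\in\text{row }s}W_e\{\partial_ef(Q)-\partial_ef(P)\}^2\Big]^{1/2}\le C\kappa S^2\eta. \tag{9}
$$

*Proof.* All entries $e,g$ below lie in the support of $P$. Put $\delta=\kappa^{-1/2}/4$ and $F(u)=f(u^2)$, where the square is entrywise.

Suppose $u\ge0$ and $\max_s\|u_s-\sqrt{P_s}\|_2\le\delta$. Each row of $u$ has norm at least $3/4$, and lies within $2\delta$ of $\sqrt{P_s}$ after normalization. So (3), (5) and scale invariance give
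$$
|\partial_ef(u^2)|\le m_e:=\min\{2\kappa,\,u_e^{-2}\}. \tag{10}
$$
We claim that all second partial derivatives of $F$ are at most $C\kappa$ in absolute value on the set where $\delta$ is replaced by $\delta/2$.

*Diagonal terms.* Since $A$ and $B$ are affine in $q_e=u_e^2$, we have $\partial_e^2f=-2(\partial_eB/B)\,\partial_ef$. Hence
$$
\Big|\frac{\partial^2F}{\partial u_e^2}\Big|=|2\partial_ef+4q_e\partial_e^2f|\le10|\partial_ef|\le20\kappa.
$$

*Mixed terms.* Let $e\ne g$ with $u_e\le u_g$. The mixed derivative of $F$ equals $4u_eu_g\,\partial_e\partial_gf$, so we may assume $u_e>0$.

Increase $u_g$ by up to $l=\min\{u_g,\delta/2\}$. Then $q_g$ covers an interval of length at least $2u_gl$, and at most quadruples. On this interval (10) holds. The function $B$ is affine in $q_g$ and grows by a factor of at most four. The function $B^2\partial_ef$ is a polynomial of degree at most two in $q_g$.

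A quadratic on $[0,1]$ has derivative bounded by eight times its maximum absolute value, by Markov's polynomial inequality. Together with the quotient rule, this gives $|\partial_g\partial_ef|\le Cm_e/(u_gl)$.

The mixed derivative of $F$ is therefore at most $Cm_eu_e/l$. If $l=u_g$, this is at most $Cm_e\le C\kappa$. If $l=\delta/2$, it is at most $C\kappa$ because $m_eu_e\le\sqrt{2\kappa}$. The claim follows.

Now take $u=\sqrt Q$ and $v=\sqrt P$, so that $\|v-u\|_1\le S^{3/2}\eta$. Taylor's theorem gives
$$
\Big|F(v)-F(u)-\sum_e2u_e(v_e-u_e)\partial_ef(Q)\Big|\le C\kappa S^3\eta^2.
$$
Since $P_e-Q_e=2u_e(v_e-u_e)+(v_e-u_e)^2$, this and (5) yield (8).

The claim also gives $|u_e\partial_ef(Q)-v_e\partial_ef(P)|\le C\kappa S^{3/2}\eta$ for each $e$. Take the Euclidean norm over a row. Exchanging $u$ and $v$ in either term costs at most $\kappa\eta$, by (5). This proves (9). ∎

**The bound on $\mathrm{EB}^*$.** By (3), (4) and (5), $w_x\le1+\sqrt\kappa\le2\sqrt\kappa$. Lemma 3(b) gives $\mathrm{EB}^*\le32DS^2\kappa$.

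The squared error is always at most 4. So the main inequality is trivial unless
$$
n^{1/3}\ge C\big(DS^2\sqrt\iota+\sqrt{\kappa S\iota}\big),
$$
which we now assume. Put $\eta=\sqrt{\beta/N}$. For suitable constants, $\eta\le\kappa^{-1/2}/8$ and $2D\eta\le\lambda\le1/2$.

**The pilot.** Let $\widehat M_x$ be the empirical outcome law of the pilot. With high probability, for all $x$,
$$
H(\widehat P_x,P_x)\le\eta,\qquad|\widehat r_x-r_x|\le\eta,\qquad\big|\|\psi_x\|_{L^2(\widehat M_x)}-w_x\big|\le C\kappa\eta .
$$
The first two follow from (F1) and Hoeffding's inequality. The third follows from Bernstein's inequality for $\psi_x^2$, which is at most $4\kappa^2$ and has variance at most $4\kappa^2w_x^2$. Condition on such a pilot.

We have $\mathrm{TV}(\widehat d^a,d^a)\le\kappa S\eta$. Since $f$ is linear in $r$, (5) shows that replacing $r$ by $\widehat r$ changes $\partial_ef$ by at most $2\kappa\eta$. Combining these bounds with (4) and (9), there is $\xi=C\kappa S^2\eta$ such that
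$$
\|\widehat\psi_x-\psi_x\|_{L^2(M_x)}\le\xi,\qquad|\widehat w_x-w_x|\le\xi. \tag{11}
$$
For the second inequality we used (9) with $W=\widehat P$.

**Running time.** In the second run of Fill, $\widehat\mu$ is balanced for $\widehat P$. So the expected in-degrees differ from the out-degrees by at most $2n\eta+4S(N+1)$ in $\ell_1$.

Let $K_+=\sum_xK_x\le2n$. The $\ell_1$ deviation of the in-degrees from their means has expectation at most $\sqrt{SK_+}$. By the bounded-differences inequality, it is at most $C\sqrt{Sn\iota}\le Cn\eta$ with high probability. Thus $\Phi\le CS\sqrt\iota\,n^{2/3}$.

By Lemmas 1 and 2, navigation in the two runs together takes at most $CDS^2\sqrt\iota\,n^{2/3}$ steps. The recorded steps number at most $(1-\lambda)n+4S(N+1)$. For $c_2$ large, the algorithm therefore finishes with high probability.

**Bias.** Consider the unclipped estimator computed from the stacks. Given the pilot, it is a constant plus a sum of independent variables.

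Fix an action and drop it from the notation. By (3) and (4), the conditional mean of the estimate of $\rho$ is
$$
f(\widehat P;\widehat r)+\sum_e(P_e-\widehat P_e)\partial_ef(\widehat P;\widehat r)+\widehat d\cdot(r-\widehat r).
$$
By (8), this equals $\rho+(d-\widehat d)\cdot(\widehat r-r)+O(\kappa S^3\eta^2)$. So the conditional bias is at most $C\kappa S^3\eta^2$.

**Variance.** By (11) and (6), the conditional variance is at most
$$
\sum_x\frac{(\widehat w_x+2\xi)^2}{(1-\lambda)n\widehat\mu_x+N}\le\frac{\mathrm{EB}(\widehat P,\widehat w)}{(1-\lambda)n}+\frac{8S\xi^2}N .
$$
Lemma 3(b) and (c) give
$$
\mathrm{EB}(\widehat P,\widehat w)\le(1+\lambda)\big(\sqrt{\mathrm{EB}^*}+C\sqrt D\,\kappa S^3\eta\big)^2.
$$
Adding the squared bias and the contribution of the exceptional events,
$$
\mathrm{MSE}\le\frac{1+4\lambda}n\big(\sqrt{\mathrm{EB}^*}+C\sqrt D\,\kappa S^3\eta\big)^2+C\kappa^2S^6\eta^4+Cn^{-5}.
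$$
Substituting $\eta\le\sqrt{8S\iota}\,n^{-1/3}$ and $\mathrm{EB}^*\le32DS^2\kappa$ completes the proof. ∎

### S6 Proof of Theorem 4

We use the van Trees inequality (Gill and Levit, 1995) in the following form.

Give selected pairs $x$ the outcome laws $(1+t_xg_x)M_x$, where $g_x$ is bounded and centered. Draw the $t_x$ independently from the squared-cosine density on $[-\tau,\tau]$. Its Fisher information is at most $10/\tau^2$. Let $I$ bound the Fisher information of one outcome, and let $\nu_x$ be the expected number of visits to $x$. Then for any smooth parameter $\theta(t)$, any design and any estimator,
$$
\mathbb E(\widehat\theta-\theta)^2\ge\sum_x\frac{(\mathbb E\,\partial\theta/\partial t_x)^2}{I\nu_x+10/\tau^2}. \tag{12}
$$

To see that adaptivity is allowed, let $\ell_x$ be the score in $t_x$ of the joint law of $t$ and the data. The design does not depend on $t$. Hence $\ell_x$ is the prior score plus a martingale that moves only at visits to $x$. These scores are orthogonal, and their second moments are at most the denominators in (12). Integration by parts gives $\mathbb E[(\widehat\theta-\theta)\ell_x]=\mathbb E\,\partial\theta/\partial t_x$. Bessel's inequality then gives (12).

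In both parts below, take $\tau=n^{-1/4}$.

**(i)** For each $x$ with $w_x>0$, take $g_x=\psi_x/w_x$. For large $n$, all the perturbed models lie in $\mathcal N$, and $I=1+O(\tau)$. By (4), $\partial\,\mathrm{ATE}/\partial t_x=\pm w_x+O(\tau)$.

In any trajectory, the numbers of arrivals at and departures from the states differ by at most 2 in $\ell_1$. Each perturbed row is within $\tau$ of $P_x$ in $\ell_1$. So $\nu$ has imbalance of norm at most $2+n\tau$ under $P$.

The vector $(\nu_x+10\sqrt n)_x$ thus has mass $n+o(n)$ and imbalance $o(n)$. By Lemma 3(a), it is dominated by $(1+o(1))n\mu$ for some $\mu\in\mathcal K(P)$. Now (12) gives a Bayes risk of at least $(1-o(1))\mathrm{EB}^*/n$.

**(ii)** Take one state, with Bernoulli rewards of mean $u=(1+t)/2$ under action 1 and mean $v$ under action 0. Then $I=1/(1-\tau^2)$ and $\mathrm{EB}^*\le(1/2+\sqrt v)^2$. Suppose the supremum in the theorem is less than $\Gamma=n^{-4/3}/100$.

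First let $v=0$, and let $m$ be the expected number of plays of action 0, averaged over the prior on $t$. By (12),
$$
\frac1{4n}+\Gamma\ge\frac1{4(n-m+C\sqrt n)}.
$$
So $m\le4n^2\Gamma+C\sqrt n\le n^{2/3}/20$ for large $n$.

Now let $v$ be uniform on $\{0,v_1\}$, independently of $u$, with $v_1=9n^{-2/3}$. The likelihood factorizes, so $u$ and $v$ are independent given the data. The Bayes risk for $u-v$ is therefore the sum of their expected posterior variances.

By (12), the first of these is at least $1/(4n)-Cn^{-3/2}$. By coupling, the data laws under the two values of $v$ are within $mv_1\le1/2$ in TV. So the second is at least $v_1^2/8$, by (F3).

The prior mean of $\mathrm{EB}^*$ is at most $1/4+\sqrt{v_1}$. Consequently
$$
\Gamma\ge\frac{v_1^2}8-\frac{\sqrt{v_1}}n-Cn^{-3/2}=\Big(\frac{81}8-3-o(1)\Big)n^{-4/3},
$$
which is a contradiction. ∎

### S7 Proof of Theorem 5

Both chains are irreducible, and their nonzero entries equal $1/2$. Proposition 1 gives $\kappa=16$.

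Always matching the bit cycles through all sides and levels in $2k$ steps. Each pass hits a given state with probability $1/2$. So the diameter is at most $4k=S$, and Theorem 1 applies. By symmetry, $\mathrm{ATE}=\theta/2$.

To reach side $+$, a design must match the bit at $k$ consecutive steps. In a block design, no two consecutive times are both decision times. At a time that is not a decision time, the action was fixed before the bit was drawn, so it matches with conditional probability $1/2$.

For any fixed window of $k$ steps, the product
$$
\prod_t\mathbf 1\{\text{match at }t\}\,2^{\mathbf 1\{t\text{ is not a decision time}\}}
$$
therefore has expectation at most one. So the probability of matching throughout the window is at most $2^{-k/2}$.

By a union bound, side $+$ is reached within $n$ steps with probability at most $n2^{-S/8}\le1/2$. Until then, the two models generate identical data. By (F3), the larger MSE is at least $1/32$. ∎
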